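# Cographic rings of higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casalaina-Martin, Kass and Viviani proved that the torus invariants of a product of nodes, indexed by the edges of a graph, form the toric face ring of the cographic fan. We extend their theorem from $\mathrm{GL}_1$ to $\mathrm{GL}_r$, in every characteristic. The ring of invariants has a basis whose multiplication agrees, up to lower terms, with that of an explicit toric face ring. We deduce that the ring is Cohen–Macaulay and seminormal, classify its components, and decide when it is Gorenstein. In rank one the ring remembers only the $3$-edge connected class of the graph. We prove that in rank at least three it determines the stable graph.

## Introduction

This paper concerns a sequence of rings $R_1(\Gamma),R_2(\Gamma),\dots$ attached to a finite graph $\Gamma$. The first is the cographic ring of Casalaina-Martin, Kass and Viviani [CMKV]. Their main theorem identifies this ring of torus invariants with a toric face ring. They also describe its components and singularities, and determine how much of $\Gamma$ it remembers. We treat these questions in every rank.

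The ring $R_1(\Gamma)$ describes compactified Jacobians locally [CMKV2]. There, a node at which a sheaf is not locally free contributes an equation $xy=0$. In higher rank this becomes the matrix equation $XY=YX=0$ [Ses, Fal], and the torus of automorphisms becomes a product of general linear groups.

Accordingly, let $k$ be an algebraically closed field of any characteristic. For each oriented edge $h$, with source $s(h)$, target $t(h)$ and reverse $\bar h$, let $U_h$ be an $r\times r$ matrix of variables. Set
$$A_r(\Gamma):=\frac{k[\text{entries of the }U_h]}{(\text{entries of the }U_hU_{\bar h})},\qquad G:=\prod_{v\in V(\Gamma)}\mathrm{GL}_r,\qquad g\cdot U_h=g_{s(h)}U_hg_{t(h)}^{-1}.$$
The *cographic ring of rank $r$* is $R_r(\Gamma):=A_r(\Gamma)^G$.

The toric face ring $R(\mathcal F)$ of a fan $\mathcal F$ has a basis $X^m$ indexed by the lattice points of the support. The product $X^mX^{m'}$ is $X^{m+m'}$ if $m,m'$ lie in a common cone, and is zero otherwise. In Section 1.3 we define a fan $\mathcal F^r_\Gamma$ with convex support by explicit inequalities. The following result is proved in Section 4.

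**Theorem A.** *For every finite graph $\Gamma$ and every $r\ge1$, the ring $R_r(\Gamma)$ has a basis $\{B_m\}$, indexed by the lattice points of $\mathcal F^r_\Gamma$, such that*
$$B_mB_{m'}=\begin{cases}B_{m+m'}+\text{lower terms}&\text{if }m,m'\text{ lie in a common cone},\\ \text{lower terms}&\text{otherwise.}\end{cases}$$
*The invariants that vanish under given upper bounds on the ranks of the $U_h$ are spanned by part of this basis. The ring $R_r(\Gamma)$ degenerates flatly to $R(\mathcal F_\Gamma^r)$.*

For $r=1$ the fan is the cographic fan and there are no lower terms. This case is [CMKV, Theorem A].

In Theorem 5.1 we deduce that $R_r(\Gamma)$ is

- Cohen–Macaulay, of dimension $r^2(b_1(\Gamma)-1)+1$ if $\Gamma$ is connected and $b_1(\Gamma)\ge2$;
- seminormal, with normal Cohen–Macaulay components;
- Du Bois in characteristic zero, and $F$-injective in positive characteristic;
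- Gorenstein if and only if $r=1$ or $\Gamma$ is a forest.

We also classify the components. If $r\geq2$ and $\Gamma$ is connected with all valences at least two, they correspond to the functions $a$ from oriented edges to $\mathbb N$ such that

- $a(h)+a(\bar h)=r$ for all $h$;
- at each vertex, the incoming values and the outgoing values each sum to at least $r$;
- the oriented edges with $a(h)>0$ form a strongly connected directed graph.

The Torelli theorem becomes stronger in higher rank. By [CMKV, Theorem 7.1], the ring $R_1(\Gamma)$ determines only the cyclic equivalence class of a $3$-edge connectivization of $\Gamma$. Theorem 6.1 shows that for $r\ge3$ the ring $R_r(\Gamma)$ determines a stable graph $\Gamma$ up to isomorphism. For $r=2$ this holds for graphs without separating edges, and fails in general.

The scheme $XY=YX=0$ was studied by Strickland [Str], Faltings [Fal] and Mehta–Trivedi [MT]. In characteristic zero, the Cohen–Macaulay property and seminormality of its quotients are accessible from their work by linear reductivity and Boutot's theorem [Bou]; compare [NR, Sun] for moduli spaces. The contributions here are the basis, the treatment of all characteristics, the classification of components, the Gorenstein criterion and the Torelli theorem.

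The two-step plan of the proof of Theorem A is borrowed from Manon's toric degenerations of complex character varieties of free groups [Man]. The first step uses the filtration of Popov and Grosshans [Gro]. The second adapts the leading monomial method of Howe, Jackson, Lee, Tan and Willenbring [HTW, HJLTW]. Su [Su] has recently degenerated complex relative character varieties to toric face rings. Our conditions on $a$ resemble the criterion of Le Bruyn–Procesi [LP] for quivers without relations. Torelli theorems for other invariants of graphs appear in [CV, AP] and, in a non-abelian setting for trivalent graphs, in [BGM].

Some questions remain. We do not compute the embedded dimension or the multiplicity for $r\ge2$. Moduli of sheaves serve only as motivation here, and we do not prove the higher rank analogue of [CMKV2].

## 1. Preliminaries

### 1.1. Notation

Graphs are finite and may have loops and multiple edges. We write $V$, $E$ and $\vec E$ for the vertices, edges and oriented edges. The valence $\operatorname{val}(v)$ is the number of $h\in\vec E$ with $s(h)=v$. For $T\subseteq E$, the graph $\Gamma\setminus T$ keeps all the vertices.

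The *core* of a graph is obtained by repeatedly deleting vertices of valence at most one. A graph is *stable* if it is connected and all valences are at least three. A connected graph with $b_1\ge2$ has a *stable model*, obtained from its core by suppressing the vertices of valence two.

An *$r$-orientation* is a function $a:\vec E\to\mathbb N$ with $a(h)+a(\bar h)\le r$ for all $h$. It is *full* on an edge if equality holds there. We order $r$-orientations pointwise and put $\bar a(h):=a(\bar h)$. An oriented circuit $\gamma$ is identified with its indicator function.

### 1.2. Weights

A vector $\mu\in\mathbb R^r$ is *dominant* if it is weakly decreasing. Put $\mu^*=(-\mu_r,\dots,-\mu_1)$, and let $\omega_p=(1,\dots,1,0,\dots,0)$ have $p$ ones. For dominant integral $\mu$, let
$$\nabla(\mu):=\Big\{f\in k[\mathrm{GL}_r] : f(xb)=\prod_i b_{ii}^{\mu_i}\,f(x)\text{ for all upper triangular }b\Big\}.$$
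Under left translation this is the dual Weyl module of highest weight $\mu^*$. We use the following facts [Jan, II.4.13, II.4.16, II.4.21, II.14.20].

**(W1)** The modules $\nabla(\omega_p)$ and $\nabla(\omega_p^*)$ are simple, and multiplication $\nabla(\mu)\otimes\nabla(\mu')\to\nabla(\mu+\mu')$ is surjective.

**(W2)** A tensor product $M$ of modules $\nabla(\mu)$ has a good filtration. Hence $H^1(\mathrm{GL}_r,M)=0$, and $\dim M^{\mathrm{GL}_r}$ is independent of the characteristic.

Let $H:=\prod_{h\in\vec E}\mathrm{GL}_r$, and map $G$ to $H$ by $g_h=g_{s(h)}$. For a tuple $\lambda=(\lambda_h)_{h\in\vec E}$ of dominant integral vectors, put $\nabla(\lambda):=\bigotimes_h\nabla(\lambda_h)\subset k[H]$.

A tuple $\lambda$ is *matched* if $\lambda_{\bar h}=\lambda_h^*$ for all $h$. A *labelling* is a matched tuple of dominant vectors. Its *type* is the $r$-orientation whose value at $h$ is the number of positive entries of $\lambda_h$. Writing $x^+=\max(x,0)$, we define the degree and height of a tuple by
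$$\deg\lambda:=\sum_{h,i}\lambda_{h,i}^+,\qquad \operatorname{ht}\lambda:=\sum_{h,i}(r+1-2i)\lambda_{h,i}.$$
Two labellings are *concordant* if $\lambda_{h,i}\lambda'_{h,i}\ge0$ for all $h,i$. The type of a sum of pairwise concordant labellings is the maximum of their types.

Let $[h,p]$ be the tuple with $\omega_p$ in position $h$ and zero elsewhere. Let $[h,p]^*$ be the tuple with $\omega_p^*$ in position $\bar h$ and zero elsewhere. Their sum is a labelling, denoted $\omega(h,p)$.

### 1.3. The cographic fan of rank $r$

Call a real matrix $x$ with $r$ rows a *ballot matrix* if
$$\sum_{j\le l}x_{i+1,j}\le\sum_{j<l}x_{i,j}\qquad\text{for all }i<r\text{ and all columns }l.$$
At each vertex $v$, order the oriented edges with source $v$. Given $r\times r$ matrices $m=(m_h)_{h\in\vec E}$, let $m_v$ be the matrix obtained by placing side by side the $m_h$ with $s(h)=v$. Let $\lambda_h(m)$ be the vector of column sums of $m_h$.

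**Definition 1.1.** A family $m$ of real matrices is *admissible* if

1. the off-diagonal entries of each $m_h$ are nonnegative;
2. each $m_v$, and the transpose of each $m_h$, is a ballot matrix;
3. each row of each $m_v$ sums to zero.

Let $C$ be the convex rational polyhedral cone of admissible $m$ for which $\lambda(m)$ is matched. Let $L$ be the lattice of all integral families.

Conditions 1 and 2 are unaffected by adding a scalar matrix to one $m_h$. By induction on the columns, they force $m_h$ to be lower triangular. They then give that its diagonal is weakly decreasing and that $\lambda_h(m)$ is dominant. Thus $m_h-\lambda_{h,r}(m)I$ has nonnegative entries. In particular, $\lambda_h(m)=0$ implies $m_h=0$.

We apply the words type, degree, height and concordant to $m\in C$ through $\lambda(m)$. For an $r$-orientation $a$, put
$$\sigma(a):=\{m\in C:\operatorname{type}(m)\le a\}=\{m\in C:\lambda_{h,i}(m)\le0\text{ whenever }i>a(h)\}.$$
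This is the preimage in $C$ of a face of an orthant, and it is strongly convex. The cones $\sigma(a)$ and their faces therefore form a fan with support $C$, which we denote by $\mathcal F^r_\Gamma$. Two points lie in a common cone exactly when they are concordant.

Every cycle $c\in H_1(\Gamma,\mathbb R)$ gives the point $m_h=c_hI$ of $C$. Conversely, for $m\in C$ the numbers $c_h=\sum_i\lambda_{h,i}(m)$ form a cycle. For $r=1$ these maps identify $C$ with $H_1(\Gamma,\mathbb R)$ and $\mathcal F^1_\Gamma$ with the cographic fan.

## 2. Totally cyclic $r$-orientations

In this section we define the objects that will index the strata of $R_r(\Gamma)$. Say that $h'$ *follows* $h$ if $s(h')=t(h)$ and $h'\ne\bar h$. A walk is *reduced* if each of its edges follows the preceding one.

**Definition 2.1.** An $r$-orientation $a$, with support $D\subseteq\vec E$, is *totally cyclic* if it satisfies the following two conditions.

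**(T1)** For every $h$,
$$a(h)\le\sum_{h'\text{ follows }h}a(h')\qquad\text{and}\qquad a(h)\le\sum_{h\text{ follows }h'}a(h').$$

**(T2)** For every $W\subseteq V$, if an element of $D$ leaves $W$, then an element of $D$ enters $W$.

We denote the poset of totally cyclic $r$-orientations by $\mathcal{OP}^r_\Gamma$.

For $r=1$, (T2) implies (T1), and we recover the poset $\mathcal{OP}_\Gamma$ of [CV, CMKV]. If $a$ is full on every edge, (T1) says that the incoming values and the outgoing values each sum to at least $r$ at every non-isolated vertex.

**Lemma 2.2.** *Let $a$ be totally cyclic with support $D$. Let $Q$ be the directed graph with vertex set $D$ and an arrow $h\to h'$ whenever $h'$ follows $h$. Then each connected component of $Q$ is strongly connected.*

*Proof.* Cancelling backtracks turns a walk in $D$ into a reduced walk in $D$. We first show that each $h\in D$ lies on a directed cycle of $Q$. Put $w=t(h)$. If there is a walk from $w$ to $s(h)$ in $D\setminus\{\bar h\}$, a shortest one forms an oriented circuit with $h$.

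Suppose there is no such walk. Then $\bar h\in D$ by (T2). We claim that some reduced walk in $D$ begins with $h$ and ends with $\bar h$. By (T1), $h$ extends to an infinite reduced walk in $D$, and we may assume that this walk avoids $\bar h$. It begins with $hpc$, where $p$ is a walk and $c$ is a nonempty closed reduced walk.

By (T2) there is a walk in $D$ from the end of $p$ to $w$, and a shortest such walk $q$ avoids $\bar h$. The closed walks $pq$ and $pcq$ are not homotopic. So one of them reduces to a nonempty closed walk $z$ at $w$ in $D\setminus\{\bar h\}$. By assumption $z$ does not visit $s(h)$, so it avoids $h$. Hence $hz\bar h$ is reduced, which proves the claim.

Apply the claim to $\bar a$ and $\bar h$, and reverse the resulting walk. This gives a reduced walk in $D$ that begins with $\bar h$ and ends with $h$. So $h$ lies on a directed cycle of $Q$.

Now let $h\to h'$ be an arrow of $Q$. Choose cyclically reduced closed walks in $D$, with $\beta$ beginning with $h'$ and $\alpha$ ending with $h$. After taking powers they have equal length. The walk $\beta\alpha$ does not cancel completely, because $h'\ne\bar h$. Its reduction therefore begins with $h'$ and ends with $h$, and is a directed walk from $h'$ to $h$ in $Q$. ∎

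**Lemma 2.3.** *Let $r\ge2$.*

1. *Every totally cyclic $r$-orientation vanishes outside the core.*
2. *Some totally cyclic $r$-orientation is full on every edge of the core.*
3. *If $\Gamma$ is stable and $r\ge3$, then for each edge there are two everywhere full totally cyclic $r$-orientations that differ on it.*

*Proof.* Part 1 follows from (T1).

For part 2, orient the core so that the in-valence and out-valence differ by at most one at each vertex. Both are then positive. Put $a=\lceil r/2\rceil$ on the chosen orientations and $a=\lfloor r/2\rfloor$ on their reverses. The incoming and outgoing sums are at least $r$, which gives (T1). The support is symmetric, which gives (T2).

For part 3 with $r$ odd, use $a$ and $\bar a$. For even $r\geq4$, use $a$ and the function obtained by adding one at $h$ and subtracting one at $\bar h$. Its values are positive, and its sums are at least $3r/2-1\ge r$. ∎

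## 3. Comparing posets: the fan and totally cyclic $r$-orientations

Here we relate the lattice points of $C$ to invariant tensors. We then determine which types occur in $C$, and compute its dimension.

### 3.1. Leading exponents

Order the entries of $g=(g_h)\in H$ vertex by vertex, reading each juxtaposed matrix $g_v$ row by row, and use the lexicographic term order. The leading term of a minor of $g_v$ is its diagonal term.

Given $0\neq f\in k[H]$, choose $n$ such that $p=f\prod_h\det(g_h)^n$ is a polynomial. The *leading exponent* of $f$ is that of $p$, with $nI$ subtracted from each block. It lies in $L$, is independent of $n$, and is additive on products. The leading coefficient of $f$ is that of $p$.

The next lemma is a characteristic-free form, for any number of factors, of a result of [HTW, HJLTW].

**Lemma 3.1.** *Let $\lambda$ be a tuple of dominant integral vectors. The leading exponents of the nonzero elements of $\nabla(\lambda)^G$ are exactly the admissible $m\in L$ with $\lambda(m)=\lambda$.*

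*Proof.* Let $f\in\nabla(\lambda)^G$ have leading exponent $m$, and let $p$ be as above. The left and right torus actions show that the rows of $m_v$ sum to zero and that $\lambda(m)=\lambda$. The off-diagonal entries of $m_h$ are nonnegative.

Let $(x_j)$ and $(y_j)$ be consecutive rows of some $g_v$, or consecutive columns of some $g_h$. Then $p$ is invariant under the substitutions $y_j\mapsto y_j+cx_j$. In every characteristic, the invariants of these substitutions are generated by the $x_j$, the minors $x_jy_l-x_ly_j$ and the remaining variables. The standard monomials in these generators form a basis with distinct leading monomials ([DP], [MS, Chapter 14]). So the leading monomial of $p$ is a product of remaining variables, factors $x_j$, and factors $x_jy_l$ with $j<l$. This gives the ballot inequalities, and $m$ is admissible.

It remains to count. Given an admissible $m\in L$ with $\lambda(m)=\lambda$, add $nI$ to every block, with $n$ large. At $v$, form the tableau in which the letter $j$ occurs in row $i$ as often as the $(i,j)$ entry prescribes. It is rectangular, with $r$ rows of length $n\operatorname{val}(v)$.

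The ballot condition on $m_v$ says that this tableau is semistandard. The condition on the transpose of $m_h$ says that the letters of block $h$ form a Littlewood–Richardson skew tableau of content $\lambda_h+n\omega_r$. By the Littlewood–Richardson rule and (W2), the number of such $m$ is $\dim\nabla(\lambda)^G$. This dimension is also the number of leading exponents. ∎

### 3.2. The types that occur

**Proposition 3.2.** *An $r$-orientation is the type of a point of $C$ if and only if it is totally cyclic.*

*Proof.* The points of a given type are defined by rational linear inequalities, so it suffices to consider lattice points. Let $\Sigma$ be the set of dominant integral tuples $\lambda$ with $\nabla(\lambda)^G\ne0$. It is closed under addition, since $k[H]$ is a domain. By Lemma 3.1 we must find the types of the labellings in $\Sigma$. By (W2) we may work over $\mathbb C$, where we write $\mathsf V(\mu)$ for the irreducible module of highest weight $\mu$.

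Let $\lambda\in\Sigma$ be a labelling of type $a$. Then $\mathsf V(\lambda_h)=\mathsf V(\lambda_{\bar h})^*$ occurs in the tensor product of the $\mathsf V(\lambda_{h'})$ with $h'$ following $h$. Weyl's inequality states that $\nu_{i+j-1}\le\mu_i+\mu'_j$ whenever $\mathsf V(\nu)\subset\mathsf V(\mu)\otimes\mathsf V(\mu')$ [Ful]. So the number of positive entries is subadditive, which is the first inequality in (T1). Dualizing gives the second. The function $h\mapsto\sum_i\lambda^+_{h,i}$ has the same support as $a$, and has equal incoming and outgoing sums at each vertex. This gives (T2).

Conversely, let $a$ be totally cyclic. If $p=p_1+\dots+p_j\le r$, then $\bigwedge^p\mathbb C^r$ occurs in $\bigotimes_i\bigwedge^{p_i}\mathbb C^r$. Hence, for distinct $h_1,\dots,h_j$,
$$[h,p]^*+\sum_i[h_i,p_i]\in\Sigma\quad\text{if every }h_i\text{ follows }h,\tag{3.1}$$
$$[h,p]+\sum_i[h_i,p_i]^*\in\Sigma\quad\text{if }h\text{ follows every }h_i.\tag{3.2}$$

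By a *web* we mean a finite directed graph with arrows labelled by pairs $(h,p)$, where $1\le p\le a(h)$, and with nodes of two kinds. At a *split*, one arrow $(h,p)$ enters and arrows $(h_i,p_i)$ leave, as in (3.1). At a *merge*, arrows $(h_i,p_i)$ enter and one arrow $(h,p)$ leaves, as in (3.2).

Summing (3.1) and (3.2) over the nodes shows that the sum of the $\omega(h,p)$ over all arrows lies in $\Sigma$. These summands have type at most $a$, so they are concordant. It therefore suffices to find, for each $h_0$ in the support of $a$, a web with an arrow $(h_0,a(h_0))$. The disjoint union of these webs then gives a labelling of type $a$.

Let $Q_0$ be the component of $h_0$ in the directed graph $Q$ of Lemma 2.2. If $Q_0$ is a directed cycle, then $a$ is constant on it by (T1), and this cycle gives the web.

Otherwise $Q_0$ has a vertex with at least two outgoing arrows, and a vertex with at least two incoming arrows. Start from a single arrow $(h_0,a(h_0))$. Whenever an arrow $(h,p)$ with $p\ge2$ has a free head, attach a split there. Use at least two outgoing arrows if $h$ has at least two followers in $Q_0$. This is possible by (T1).

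By strong connectivity, a chain of unique followers reaches an element with at least two followers, where $p$ drops. So the process stops with $a(h_0)$ free heads, all with $p=1$. Working backwards from the initial arrow with merges gives $a(h_0)$ free tails with $p=1$. Pair the heads with the tails, and join each pair along a directed walk in $Q_0$ with all labels $p=1$. The result is a web. ∎

We call the maximal cones of $\mathcal F^r_\Gamma$ its *chambers*. Since $C$ is convex, they all have dimension $\dim C$.

**Corollary 3.3.** *The map $a\mapsto\sigma(a)$ is an isomorphism from $\mathcal{OP}^r_\Gamma$ onto the poset of the cones $\sigma(b)$, where $b$ is any $r$-orientation. For $r\ge2$, the maximal elements of $\mathcal{OP}^r_\Gamma$ are those that are full on the core.*

*Proof.* The points of $\sigma(b)$ are pairwise concordant, so there is a largest type $a$ among them, and $\sigma(b)=\sigma(a)$. The first assertion now follows from Proposition 3.2.

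By Lemma 2.3(2), no form $\lambda_{h,i}$ with $h$ in the core vanishes identically on $C$. So the type of a general point of a chamber is full on the core. Conversely, such elements are maximal by Lemma 2.3(1). ∎

### 3.3. Dimension

Put $d_r(0)=0$, $d_r(1)=r$, and $d_r(n)=r^2(n-1)+1$ for $n\ge2$.

**Proposition 3.4.** *If $\Gamma_1,\dots,\Gamma_c$ are the connected components of $\Gamma$, then $\dim C=\sum_jd_r(b_1(\Gamma_j))$.*

*Proof.* We may assume that $\Gamma$ is connected and $k=\mathbb C$. Let $X=\{x\in H:x_{\bar h}=x_h^{-1}\text{ for all }h\}$, with the action $x_h\mapsto g_hx_hg_{\bar h}^{-1}$. Let $M_n\subset k[X]$ consist of the polynomials of degree at most $n$ in the entries of the $x_h$.

By the Peter–Weyl theorem, $M_n\cong\bigoplus\nabla(\lambda)$, summed over the integral labellings of degree at most $n$. By Lemma 3.1, $\dim M_n^G$ counts the lattice points of $C$ of degree at most $n$. It therefore grows like $n^{\dim C}$.

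The ring $\bigoplus_nM_n^Gu^n$ is a finitely generated domain, and inverting $u$ gives $k[X]^G[u^{\pm1}]$. Hence $\dim C=\dim X/\!/G$. Contracting a spanning tree identifies $X/\!/G$ with the quotient of $\mathrm{GL}_r^{b_1(\Gamma)}$ by simultaneous conjugation. This has dimension $d_r(b_1(\Gamma))$. ∎

## 4. The ring $R_r(\Gamma)$ as a deformation of a toric face ring

In this section we prove Theorem A. Write $A=A_r(\Gamma)$, $R=R_r(\Gamma)$ and $Z=\operatorname{Spec}A$. The scheme $XY=YX=0$ is reduced in every characteristic [Str] (see also [MT]), so $Z$ is reduced.

The action of $G$ factors through the action $U_h\mapsto g_hU_hg_{\bar h}^{-1}$ of $H$. The $H$-orbits are classified by the $r$-orientations $h\mapsto\operatorname{rk}U_h$. The closure $Z_a$ of the orbit of $a$ is the locus where $\operatorname{rk}U_h\le a(h)$ for all $h$.

Let $\mathcal I$ be a downward closed set of $r$-orientations. We write $A_{\mathcal I}=A/J_{\mathcal I}$ for the coordinate ring of the reduced union $Z_{\mathcal I}=\bigcup_{a\in\mathcal I}Z_a$.

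### 4.1. Highest weight vectors

A function $f$ has *weight* $\mu$ if $f(\tau z)=\prod\tau_{h,i}^{\mu_{h,i}}f(z)$ for all diagonal $\tau\in H$. Let $H^-\subset H$ consist of the lower unitriangular tuples. Composing a weight vector with an element of $H^-$ changes it by terms of greater height. Upper unitriangular elements change it by terms of smaller height.

Let $\Delta_{h,p}$ be the minor of $U_h$ on the first $p$ rows and the last $p$ columns, signed so that its antidiagonal term has coefficient one. It is $H^-$-invariant of weight $\omega(h,p)$. For an integral labelling $\lambda$, put
$$F_\lambda:=\prod_{h,p}\Delta_{h,p}^{\lambda^+_{h,p}-\lambda^+_{h,p+1}},\qquad\text{where }\lambda_{h,r+1}^+:=0.$$
This function has weight $\lambda$ and degree $\deg\lambda$.

**Lemma 4.1.** *Every $H^-$-invariant weight vector of $A_{\mathcal I}$ is a multiple of some $F_\lambda$. The function $F_\lambda$ is nonzero in $A_{\mathcal I}$ exactly when $\operatorname{type}(\lambda)\in\mathcal I$. The product $F_\lambda F_{\lambda'}$ is $F_{\lambda+\lambda'}$ if $\lambda,\lambda'$ are concordant, and is zero otherwise.*

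*Proof.* Let $P\subset Z$ be the locus of antidiagonal tuples, and let $d_{h,i}$ be the $(i,r+1-i)$ entry of $U_h$. Then $P$ is defined by the equations $d_{h,i}d_{\bar h,r+1-i}=0$. So $k[P]$ has the basis $d^\mu=\prod d_{h,i}^{\mu_{h,i}^+}$, indexed by the matched integral tuples. The monomial $d^\mu$ has weight $\mu$, and $F_\lambda|_P=d^\lambda$.

We claim that $H^-\cdot(P\cap Z_a)$ is dense in $Z_a$. Take a general point of $Z_a$. An element of $H^-$ moves each flag $\operatorname{im}U_h\subseteq\ker U_{\bar h}$ to the flag spanned by initial basis vectors. Each $U_h$ then consists of an $a(h)\times a(h)$ block in the upper right corner, and $\Delta_{h,p}\ne0$ for $p\le a(h)$.

Gaussian elimination on the first $a(h)$ rows and the last $a(h)$ columns makes this block antidiagonal. These operations lie in $H^-$. They do not change $U_{\bar h}$, because $a(h)+a(\bar h)\le r$. This proves the claim.

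An $H^-$-invariant function on $Z_{\mathcal I}$ is thus determined by its restriction to $P\cap Z_{\mathcal I}$. If it is a nonzero weight vector, its weight $\lambda$ is dominant, and its restriction is a multiple of $d^\lambda$. All three assertions now follow from the corresponding facts about the monomials $d^\lambda$. ∎

### 4.2. The filtration by height

Let $A_{\mathcal I}^{\le n}$ be the largest $H$-submodule of $A_{\mathcal I}$ whose weights have height at most $n$. This filtration is multiplicative and exhaustive, and it vanishes for $n<0$. It is compatible with the grading by the degrees in the separate matrices $U_h$.

**Proposition 4.2.** *There is an $H$-equivariant isomorphism of algebras*
$$\operatorname{gr}A_{\mathcal I}\cong\bigoplus_{\operatorname{type}(\lambda)\in\mathcal I}\nabla(\lambda)\otimes F_\lambda\ \subset\ k[H]\otimes A_{\mathcal I},$$
*where $H$ acts on the first factor. Under it, $\operatorname{gr}A\to\operatorname{gr}A_{\mathcal I}$ is the projection.*

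*Proof.* Let $f\in A^{\le n}_{\mathcal I}$ and $g\in H$. The components of height $n$ of the function $z\mapsto f(gz)$ are $H^-$-invariant. By Lemma 4.1 their sum is $\sum_{\operatorname{ht}\lambda=n}f_\lambda(g)F_\lambda$, for regular functions $f_\lambda$ on $H$. Replacing $g$ by $gb$, with $b$ upper triangular, shows that $f_\lambda\in\nabla(\lambda)$.

Call $\sum f_\lambda\otimes F_\lambda$ the *symbol* of $f$. It vanishes exactly when $f\in A_{\mathcal I}^{\le n-1}$. Taking symbols is equivariant, multiplicative and compatible with restriction. So we have an injective homomorphism.

The $p\times p$ minors of $U_h$ span a submodule in which $\omega(h,p)$ is the only weight of maximal height. If the type of $\omega(h,p)$ lies in $\mathcal I$, the symbol of $\Delta_{h,p}$ is therefore a nonzero element of $\nabla(\omega(h,p))\otimes\Delta_{h,p}$. This $H$-module is simple, so it lies in the image.

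Every integral labelling $\lambda$ is a sum of labellings $\omega(h,p)$ of type at most $\operatorname{type}(\lambda)$. Surjectivity now follows from (W1). ∎

### 4.3. The basis

Define a total order $\prec$ on $L$ by comparing heights first and breaking ties with the lexicographic order of Section 3.1. This order is compatible with addition. In Theorem A, "lower terms" means a linear combination of elements $B_{m''}$ with $m''\prec m+m'$.

**Theorem 4.3.** *The ring $R$ has a basis $\{B_m:m\in C\cap L\}$ with the following properties.*

1. *$B_m$ is homogeneous of degree $\sum_i\lambda_{h,i}(m)^+$ in $U_h$.*
2. *The multiplication rule of Theorem A holds. For $r=1$ there are no lower terms.*
3. *For every $\mathcal I$, the map $R\to A_{\mathcal I}^G$ is surjective. Its kernel is spanned by the $B_m$ with $\operatorname{type}(m)\notin\mathcal I$.*

*Proof.* By Proposition 4.2 and induction on $n$, the maps $A^{\le n}\to A_{\mathcal I}^{\le n}$ are surjective. Hence
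$$\operatorname{gr}J_{\mathcal I}=\bigoplus_{\operatorname{type}(\lambda)\notin\mathcal I}\nabla(\lambda)\otimes F_\lambda.$$
By (W2), $H^1(G,J_{\mathcal I}\cap A^{\le n})=0$ for all $n$. So each $G$-invariant of $\operatorname{gr}_nJ_{\mathcal I}$ lifts to a $G$-invariant of $J_{\mathcal I}\cap A^{\le n}$.

Let $m\in C\cap L$ and $\lambda=\lambda(m)$. By Lemma 3.1, choose $f_m\in\nabla(\lambda)^G$ with leading exponent $m$ and leading coefficient one. Apply the preceding paragraph to
$$\mathcal I=\{a:a\not\ge\operatorname{type}(m)\}.$$
We obtain an invariant $B_m\in J_{\mathcal I}\cap A^{\le\operatorname{ht}\lambda}$ with symbol $f_m\otimes F_\lambda$. Passing to a homogeneous component gives part 1.

Now let $\mathcal I$ be arbitrary. If $\operatorname{type}(m)\notin\mathcal I$, then $B_m$ vanishes on $Z_{\mathcal I}$ by construction. The symbols of the remaining $B_m$ form a basis of $(\operatorname{gr}A_{\mathcal I})^G$. By induction on the height, their restrictions form a basis of $A_{\mathcal I}^G$. This proves part 3 and shows that the $B_m$ form a basis of $R$.

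The symbol of $B_mB_{m'}$ in height $\operatorname{ht}(m+m')$ is $f_mf_{m'}\otimes F_{\lambda(m)}F_{\lambda(m')}$. It vanishes if $m$ and $m'$ are not concordant. Otherwise, $f_mf_{m'}$ has leading exponent $m+m'$ and leading coefficient one. This gives the multiplication rule. For $r=1$ all heights are zero and $m$ is determined by $\lambda(m)$, so no lower terms occur. ∎

Let $\mathfrak p_a\subset R$ be the ideal of invariants that vanish on $Z_a$. By part 3, the $B_m$ with $m\in\sigma(a)$ form a basis of $R/\mathfrak p_a$. The next corollary completes the proof of Theorem A.

**Corollary 4.4.** *Let $(S,S_0)$ be either $(R,R(\mathcal F^r_\Gamma))$ or $(R/\mathfrak p_a,\,k[\sigma(a)\cap L])$. There is a finitely generated, positively graded, flat $k[u]$-algebra $\mathcal S$ with $\mathcal S/(u)\cong S_0$ and $\mathcal S[u^{-1}]\cong S[u^{\pm1}]$.*

*Proof.* We use the standard initial ideal argument. Choose nonzero $m_1,\dots,m_l$ such that the $X^{m_i}$ generate $S_0$. Give the variable $y_i$ the degree $\deg m_i$ and the *exponent* $m_i\in L$, and extend both additively to monomials.

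There are finitely many lattice points of each degree. By the multiplication rule and induction along $\prec$, each basis element $B_m$ of $S$ is the image, under $y_i\mapsto B_{m_i}$, of a polynomial of degree $\deg m$ with all exponents $\preceq m$. Let $I$ and $I_0$ be the kernels of the surjections $k[y]\to S$ and $k[y]\to S_0$.

The ideal $I_0$ has finitely many generators $q$, each homogeneous for degree and exponent. By the multiplication rule, for each $q$ there is a $q'$ of the same degree and with smaller exponents such that $q-q'\in I$.

Since $\prec$ is lexicographic, some linear form $w:L\to\mathbb Z$ respects these finitely many strict inequalities. Give $y_i$ the weight $w(m_i)+c\deg m_i$, which is positive for large $c$. The initial ideal of $I$ for these weights contains $I_0$. The two are equal, because $S$ and $S_0$ have the same Hilbert function. Homogenizing $I$ with a variable $u$ of weight one gives $\mathcal S$. ∎

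## 5. Geometry of cographic rings of higher rank

We now derive the properties listed in the introduction. Put $Y_a=\operatorname{Spec}R/\mathfrak p_a$ and $Y_{\mathcal I}=\operatorname{Spec}A_{\mathcal I}^G$. By Theorem 4.3(3), the correspondence
$$Y_{\mathcal I}\ \longleftrightarrow\ \bigcup_{a\in\mathcal I}\sigma(a)\tag{5.1}$$
is one-to-one and preserves inclusions, unions and scheme-theoretic intersections.

**Theorem 5.1.** *Let $\Gamma$ have connected components $\Gamma_j$, and let $r\geq 1$.*

1. *$R_r(\Gamma)$ is reduced and Cohen–Macaulay, of pure dimension $\sum_jd_r(b_1(\Gamma_j))$.*
2. *Each $R/\mathfrak p_a$ is a normal Cohen–Macaulay domain of dimension $\dim\sigma(a)$. It has rational singularities if $\operatorname{char}k=0$.*
3. *The minimal primes are the $\mathfrak p_a$ with $a$ maximal in $\mathcal{OP}^r_\Gamma$, and these are distinct. The normalization is the product of the corresponding rings $R/\mathfrak p_a$.*
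4. *$R_r(\Gamma)$ is seminormal. It is Du Bois if $\operatorname{char}k=0$, and $F$-injective otherwise.*
5. *$R_r(\Gamma)$ is Gorenstein if and only if $r=1$ or $\Gamma$ is a forest.*

*Proof.* In the situation of Corollary 4.4, being a domain, a normal domain, or Cohen–Macaulay passes from $S_0$ to $\mathcal S$, and hence to $S$. The same holds for having rational singularities [Elk], and for being both Cohen–Macaulay and $F$-injective [Fed]. Normal affine semigroup rings are Cohen–Macaulay [BH, Theorem 6.3.5], and have rational singularities in characteristic zero. This proves part 2. Part 3 follows from (5.1) and Corollary 3.3.

For part 1, consider the convex cone
$$\widehat C=\{(m,n):m\in C,\ n\ge\deg m\}$$
and its normal semigroup ring $\widehat R=k[\widehat C\cap(L\oplus\mathbb Z)]$. We have $\deg(m+m')=\deg m+\deg m'$ exactly when $m$ and $m'$ are concordant. Hence $\widehat R/(X^{(0,1)})\cong R(\mathcal F^r_\Gamma)$. So $R(\mathcal F^r_\Gamma)$ is Cohen–Macaulay, and therefore so is $R$. The dimension is given by Proposition 3.4, and $R\subset A$ is reduced.

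For part 4, the basis shows that $R=\varprojlim_aR/\mathfrak p_a$. As in [CMKV], we conclude from [Swa, Corollary 3.3] that this limit of normal domains is seminormal. In characteristic $p$, the Frobenius of $R(\mathcal F_\Gamma^r)$ is split by sending $X^m$ to $X^{m/p}$ if $m\in pL$, and to zero otherwise. So $R$ is $F$-injective.

In characteristic zero we show by induction on $|\mathcal I|$ that every $Y_{\mathcal I}$ is Du Bois. Let $a$ be maximal in $\mathcal I$. Then $Y_{\mathcal I}=Y_a\cup Y_{\mathcal I\setminus\{a\}}$, and the scheme-theoretic intersection of the two pieces is $Y_{\{b:b<a\}}$. Rational singularities are Du Bois [Kov]. A union of two Du Bois schemes with Du Bois intersection is Du Bois [Sch, §3]. This completes the induction.

For part 5, the case $r=1$ is [CMKV, Theorem 5.7], and $R=k$ for a forest. Suppose that $r\ge2$, that $h$ lies on an oriented circuit $\gamma$, and that $R$ is Gorenstein.

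Grade $\widehat R$ by $n$. Its Hilbert series is that of $R$ divided by $1-q$, so it satisfies the Gorenstein functional equation. By Stanley's theorem, a graded Cohen–Macaulay domain with this property is Gorenstein [BH, Corollary 4.4.6]. By [BH, Theorem 6.3.5], the lattice points in the relative interior of $\widehat C$ then form a translate of the semigroup by a point $(m_0,n_0)$. Every primitive linear form defining a facet takes the value one at this point.

For a chamber $\sigma(a)$, put $\ell_a=\sum_h\sum_{i\le a(h)}\lambda_{h,i}$. On $C$ we have $\ell_a\le\deg$, with equality exactly on $\sigma(a)$. So $n-\ell_a(m)$ is a primitive form defining a facet of $\widehat C$, and $\ell_a(m_0)=n_0-1$ for every chamber. As $m_0$ lies in some chamber, it follows that it lies in all of them.

Both $r\gamma$ and $r\bar\gamma$ are totally cyclic. So some chamber has $a(\bar h)=0$, and another has $a(h)=0$. Hence $\lambda_h(m_0)=0$. On the other hand, $\lambda_{h,1}-\lambda_{h,r}$ is nonnegative on $C$, and is positive at a point of type $\gamma$. It is therefore positive on the relative interior of $C$, which contains $m_0$. This is a contradiction. ∎

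**Example 5.2.** Let $\Gamma$ consist of two vertices joined by three edges. The components correspond to the integer triples in $[0,r]^3$ with sum between $r$ and $2r$. There are $(r+1)^3-2\binom{r+2}{3}$ of them, which is $6$ in rank one and $19$ in rank two.

## 6. A Torelli-type result for $R_r(\Gamma)$

In this section we determine when two graphs have isomorphic rings.

**Theorem 6.1.** *Let $\Gamma$ and $\Gamma'$ be connected graphs with first Betti numbers at least two. Assume that $r\ge3$, or that $r=2$ and neither graph has a separating edge. Then $R_r(\Gamma)\cong R_r(\Gamma')$ if and only if the stable models of $\Gamma$ and $\Gamma'$ are isomorphic.*

A *bicycle* is a connected subgraph with $b_1=2$ and no vertex of valence one. We regard circuits and bicycles as sets of edges.

**Lemma 6.2.** *Two stable graphs $\Gamma,\Gamma'$ with the same edge set, the same circuits and the same bicycles are isomorphic.*

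*Proof.* The graphs have the same loops and the same spanning trees, and hence the same number of vertices. Let $T\subseteq E$. The number of components of $\Gamma\setminus T$ that are trees, counting isolated vertices, is $|V|$ minus the largest size of a subset of $E\setminus T$ containing no bicycle. This number is therefore the same for $\Gamma'$.

The *star* of a vertex is the set of edges incident to it, and it determines the valence. If two vertices of one graph have the same star, then both graphs have two vertices and no loops, and we are done. Otherwise it suffices to show that the two graphs have the same stars.

Suppose they do not. Among the vertices of either graph whose star is not a star of the other, choose $v$ of least valence. Say that $v$ lies in $\Gamma$ and has star $T$.

Let $\tau$ be a tree component of $\Gamma'\setminus T$. No non-loop edge of $T$ has both ends in $\tau$. Otherwise some circuit would meet $T$ in that edge alone, which is impossible in $\Gamma$. Counting the ends of edges of $T$ that lie in $\tau$ gives
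$$2+\sum_{w\in\tau}(\operatorname{val}(w)-2)\le\operatorname{val}(v).$$
If some $w\in\tau$ had valence at least $\operatorname{val}(v)$, stability would force $\tau=\{w\}$ and equality above. Then $w$ would have star $T$, which is excluded.

So the vertices of $\tau$ have smaller valence than $v$. Their stars are therefore stars of vertices of $\Gamma$ other than $v$, and those vertices span a tree component of $\Gamma\setminus T$. We obtain an injection from the tree components of $\Gamma'\setminus T$ to those of $\Gamma\setminus T$ that misses $\{v\}$. This contradicts the equality of their numbers. ∎

*Proof of Theorem 6.1.* We first show that $R_r(\Gamma)$ depends only on the stable model. Passing to the core does not change the ring, by Lemma 2.3(1), Proposition 3.2 and Theorem 4.3(3).

Suppose $\widetilde\Gamma$ is obtained by subdividing $h$ into $h_1h_2$. The formulas $U_h=U_{h_1}U_{h_2}$ and $U_{\bar h}=U_{\bar h_2}U_{\bar h_1}$ define a map from $\operatorname{Spec}A_r(\widetilde\Gamma)$ to $Z$. Its image is $H$-stable, and contains the points at which $U_h,U_{\bar h}$ are orthogonal idempotents. So the map is surjective, and $R_r(\Gamma)\to R_r(\widetilde\Gamma)$ is injective. This injection is graded if $U_h$ and $U_{\bar h}$ have degree two. The Hilbert functions agree, by Theorem 4.3, Lemma 3.1 and Schur's lemma at the new vertex. Hence it is an isomorphism.

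For the converse, let $\Gamma$ be stable. We recover its edges, circuits and bicycles from $\operatorname{Spec}R$, using (5.1) throughout. Let $Y(h,i)$ be the subscheme corresponding to $C\cap\{\lambda_{h,i}\le0\}$. For $T\subseteq E$, let $Y(T)=\operatorname{Spec}R_r(\Gamma\setminus T)$. It corresponds to the locus where $\lambda_h=0$ for all $h$ over $T$.

*Step 1: halves and walls.* If $\lambda_{h,i}$ takes both signs on $C$, call $Y(h,i)$ a *half*. It is a union of irreducible components, and the union of the remaining components is $Y(\bar h,r+1-i)$. Call the intersection of these two halves a *wall* over the edge of $h$.

Every edge has a wall over it. For non-separating $h$, all the forms $\lambda_{h,i}$ take both signs, already on $H_1(\Gamma,\mathbb R)\subset C$. For separating $h$ we have $r\ge3$, and we use Lemma 2.3(3).

Call two components adjacent if they meet in codimension one. By Theorem 5.1(2), this means that their chambers share a facet. Following a general segment in $C$ shows that the distance in the adjacency graph is the number of distinct hyperplanes $\lambda_{h,i}=0$ in the span of $C$ that separate the two chambers (compare [BEZ]).

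The halves are therefore obtained by choosing an ordered adjacent pair, and taking the union of the components closer to the first than to the second. So the ring determines the halves and the walls.

*Step 2: the halves $Y(h,1)$ with $h$ non-separating.* We claim that the minimal positive-dimensional intersections of components are the $Y_\gamma$, where $\gamma$ is an oriented circuit.

Every intersection of components is some $Y_a$ with $a$ totally cyclic. If $a\ne0$, its support contains an oriented circuit by (T1). Conversely, $Y_\gamma$ lies in the half $Y(h,\gamma(h)+1)$ for each non-separating $h$, and hence in one of the components of that half. So the intersection of all components containing $Y_\gamma$ is $Y_a$, where $a$ is totally cyclic and agrees with $\gamma$ on the non-separating edges. The union of $\gamma$ with the separating edges has core $\gamma$. Thus $a=\gamma$ by Lemma 2.3(1), which proves the claim.

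We have $Y_\gamma\not\subset Y(h,i)$ exactly when $i=1$ and $h\in\gamma$. So the $Y(h,1)$ with $h$ non-separating are the halves that fail to contain some $Y_\gamma$.

*Step 3: the non-separating edges.* By Lemma 2.3 applied to $\Gamma\setminus T$, for every wall $\Pi$ over an edge $e$ we have
$$Y(T)\subset Y(\{e\})\iff Y(T)\subset\Pi\iff e\notin\operatorname{core}(\Gamma\setminus T).\tag{6.1}$$
If $e\ne e'$ are non-separating, then $e$ lies in the core of $\Gamma\setminus\{e'\}$. Indeed, if $e'$ is not a loop, that graph is its own core. If $e'$ is a loop, a circuit through $e$ avoids it. So the $Y(\{e\})$ with $e$ non-separating are pairwise incomparable.

Consider the pairs of non-separating $h,h'$ for which $Y(h,1)$ and $Y(h',1)$ share no component. Let $e$ be the edge of $h$. By Corollary 3.3, $(h,\bar h)$ is such a pair, and its intersection is $Y(\{e\})$.

For any such pair, the forms $\lambda_{h,1}$ and $\lambda_{h',1}$ are nowhere both negative on $C$. Restricting to $H_1(\Gamma,\mathbb R)$, we find $\kappa>0$ such that $c_{h'}=-\kappa c_h$ for all cycles $c$. Now let $m\in C$ satisfy $\lambda_{h,1}\le0$ and $\lambda_{h',1}\le0$. Its associated cycle has $c_h\le0$ and $c_{h'}\le0$. So $c_h=0$, and hence $\lambda_h(m)=0$. Thus
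$$Y(h,1)\cap Y(h',1)\subset Y(\{e\}).$$

The $Y(\{e\})$ are therefore the maximal intersections arising from these pairs. So the ring determines the set $E_0$ of non-separating edges, and the subschemes $Y(T)=\bigcap_{e\in T}Y(\{e\})$ for $T\subseteq E_0$.

*Step 4: all the edges.* To a wall $\Pi$ attach the family of those $T\subseteq E_0$ with $Y(T)\not\subset\Pi$. By (6.1), if $\Pi$ lies over $e$, this family is
$$\Phi(e)=\{T\subseteq E_0:e\in\operatorname{core}(\Gamma\setminus T)\}.$$
Distinct edges $e,e'$ have distinct families. Up to symmetry there are three cases.

- If $e'$ is a loop, use $T=E_0\setminus\{e'\}$.
- If $e'$ is non-separating and not a loop, use $T=\{e'\}$.
- If both edges are separating, each of the three components of $\Gamma\setminus\{e,e'\}$ contains a circuit, by stability. Let $T$ consist of the non-separating edges of the component that meets $e'$ but not $e$.

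So the ring determines $E$, as the set of these families. For each $T\subseteq E_0$, it also determines the edge set of $\operatorname{core}(\Gamma\setminus T)$ and the number $\dim Y(T)$.

Every circuit or bicycle $S$ is such a core, with $T=E_0\setminus S$. Since $r$ does not divide $r^2+1$, Theorem 5.1(1) shows that the core is a circuit exactly when $\dim Y(T)=r$, and a bicycle exactly when $\dim Y(T)=r^2+1$. Lemma 6.2 completes the proof. ∎

The hypothesis in rank two cannot be dropped.

**Example 6.3.** Let $\Gamma$ consist of two loops at one vertex. Let $\Gamma'$ consist of two loops joined by an edge $h$. We show that $R_2(\Gamma)\cong R_2(\Gamma')$.

Grade the reduced ring
$$k[x_i,y_i,\tau_i,\delta_i,z: i=1,2]/(x_1y_1\delta_1,\ x_2y_2\delta_2)$$
by $\mathbb Z\epsilon_1\oplus\mathbb Z\epsilon_2$. The variables $x_i,y_i,\tau_i,\delta_i,z$ have degrees $-\epsilon_i,-\epsilon_i,\epsilon_i,2\epsilon_i,\epsilon_1+\epsilon_2$. Let $S$ be the part of degree zero.

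The two matrices on the $i$th loop can always be written as $x_iM_i$ and $y_i\operatorname{adj}M_i$, with $x_iy_i\det M_i=0$. Put $\tau_i=\operatorname{tr}M_i$ and $\delta_i=\det M_i$. Put $z=\operatorname{tr}(M_1M_2)$ for $\Gamma$, and $z=\operatorname{tr}(M_1U_hM_2U_{\bar h})$ for $\Gamma'$. Monomials of degree zero become invariant polynomials in the entries of the matrices on the edges, so $S$ maps to both rings.

Both maps are injective, because $(\tau_1,\delta_1,\tau_2,\delta_2,z)$ takes all values in $k^5$. To see this for $\Gamma$, take $M_1$ upper triangular and $M_2$ lower triangular. For $\Gamma'$, take companion matrices, with $U_h$ and $U_{\bar h}$ multiples of the matrix unit $E_{12}$.

Send a nonzero monomial $z^j\prod_i x_i^{p_i}y_i^{q_i}\tau_i^{\alpha_i}\delta_i^{\beta_i}$ of $S$ to $(\mu_1,\mu_2,j)$, where $\mu_i=(p_i-\beta_i,\beta_i-q_i)$. This is a bijection onto the integral triples with $0\le j\le\min_i(\mu_{i,1}-\mu_{i,2})$. By Lemma 3.1 and the Clebsch–Gordan rule, the same triples index the basis of Theorem 4.3 for either graph, with the same degrees in the loop matrices. So both maps are isomorphisms.
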